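# A short proof of Bondarenko's uniqueness theorem for the partial inverse problem on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko proved that a Sturm–Liouville potential of class $W_2^{-1}$ on a tree, known on a subtree, is determined by parts of several spectra whenever certain systems of vector functions are complete. We give a short proof that assumes no result from inverse spectral theory. The main observation is that, for large negative $\lambda$, transfer matrices have positive entries, and that this positivity is the only information about the rest of the tree needed to identify the potential on an edge. The proof allows arbitrary edge lengths. We also prove Bondarenko's completeness criterion under weaker hypotheses.

## 1. The theorem

Let $G$ be a finite tree. Each edge $e$ is an interval $[0,a_e]$ with a real function $\sigma_e\in L^2(0,a_e)$ and a real constant $\gamma_e$. The equation $-y''+\sigma'y=\lambda y$ on an edge means

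$$
y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-(\sigma^2+\lambda)y-\sigma y^{[1]}. \tag{1}
$$

Put $\partial_e y=-y^{[1]}(0)$ at the initial vertex of $e$, and $\partial_e y=y^{[1]}(a_e)+\gamma_e y(a_e)$ at its terminal vertex. The problem $L$ asks for continuous solutions on $G$ such that

$$
\sum_{e\ni v}\partial_e y(v)=0 \tag{2}
$$

at every vertex $v$, except at some leaves, where the Dirichlet condition $y(v)=0$ is imposed instead. At a leaf, (2) is called the Neumann condition.

Let $G$ be the union of a *known* subtree $K$ and an *unknown* subtree $U$, meeting at one internal vertex $w$. We use the following notation.

- $\ell$ is the total length of $U$, and $v_1,\dots,v_b$ are the leaves of $U$ other than $w$.
- $L_0=L$, and $L_k$ is obtained from $L$ by exchanging the Dirichlet and Neumann conditions at $v_k$.
- $r_k$ is the number of Dirichlet conditions of $L_k$ at $v_1,\dots,v_b$.
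- $P_K$ and $Q_K$ are the characteristic functions of $K$ with, respectively, the condition $y(w)=0$ and condition (2) at $w$. They are defined in Section 4. In [1] they are called $\Delta^\Pi_{known}$ and $\Delta^K_{known}$.

Write $\lambda=\rho^2$. For $\Lambda\subset\mathbb R$ and $r\ge1$, the system $\mathcal S(\Lambda,r)$ in the real space $L^2(0,\ell)\oplus L^2(0,\ell)$ consists of the vectors

$$
s_\lambda(t)=
\begin{cases}
\big(Q_K(\lambda)\,\rho^{-1}\sin\rho t,\ \ P_K(\lambda)\cos\rho t\big), & r\text{ odd},\\
\big(Q_K(\lambda)\cos\rho t,\ \ P_K(\lambda)\,\rho\sin\rho t\big), & r\text{ even},
\end{cases}
\qquad\lambda\in\Lambda,
$$

and of $r-1$ *moment vectors*. For $0\le j\le r-2$, the $j$-th moment vector is $(t^j,0)$ if $j\equiv r\pmod 2$, and $(0,t^j)$ otherwise.

The case $r=0$ is left to the reader in [1]. In that case the characteristic function contains an additional constant [1, Lemma 4]. Accordingly, we add a summand $\mathbb R$ to the space and give $s_\lambda$ the third coordinate $P_K(\lambda)$.

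**Theorem 1** (Bondarenko [1, Theorem 2], where all $a_e=\pi$). *Let $\tilde L$ differ from $L$ only in the functions $\sigma_e$ on $U$. For $k=0,\dots,b-1$, let $\Lambda_k$ be a set of common eigenvalues of $L_k$ and $\tilde L_k$ such that $\mathcal S(\Lambda_k,r_k)$ is complete. Then $\sigma_e=\tilde\sigma_e$ almost everywhere on every edge.*

## 2. Previous work and what is new

The only proof of Theorem 1 that I know is the one in [1]. It has two parts.

The first part recovers the characteristic functions of $U$. It uses the Hryniv–Mykytyuk transformation operators for singular potentials [2], followed by inductions on the structure of characteristic functions.

The second part quotes the solution of the full inverse problem on a tree by the method of spectral mappings. This is due to Yurko [3], and to Freiling, Ignatiev and Yurko [4] for singular potentials on stars. The recent treatment of singular potentials on arbitrary trees [5], which also proves stability, again uses transformation operators and spectral mappings. For a single unknown edge there is a more general theory [6], which also ends by quoting an inverse theorem.

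The proof below keeps Bondarenko's reduction to $U$ and Yurko's order of recovery, from the leaves inward. It removes the machinery behind both parts.

1. **Positivity replaces spectral mappings.** Lemma 2 says that two edges have the same potential if, for large negative $\lambda$, the images of the positive quadrant under their transfer matrices meet. The vectors involved may depend on $\lambda$ in any way. Hence no Weyl solutions on the tree are constructed or estimated. Theorem 1 needs neither eigenvalue asymptotics nor sector lower bounds for characteristic functions.
2. **One iteration series replaces transformation operators.** The Paley–Wiener theorem tolerates errors $O(1/\rho)$. So every term containing $\sigma^2$ can be discarded, and the remaining terms are explicit Fourier integrals (Lemma 1). The zero-potential characteristic functions are never analysed.
3. **Jensen's formula replaces infinite products** in the completeness criterion [1, Theorem 3], and gives a stronger result (Section 6). That section is not needed for Theorem 1.

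Several ideas are borrowed. Applying the Phragmén–Lindelöf theorem to $S\tilde C-\tilde SC$ is Bennewitz's idea [7]; see [8] for distributional potentials on an interval. The intervals in Lemma 2 are real analogues of Weyl's discs. The series in Lemma 1 is the usual one for a Dirac system. The recursion in Section 4 is that of Law and Pivovarchik [9], written multiplicatively. The reconstruction algorithms of [1] are not discussed here.

Beyond elementary analysis, the proof of Theorem 1 uses two textbook facts [10].

**(PW)** The functions $\int_{-\ell}^{\ell}h(t)e^{i\rho t}dt$ with $h\in L^2$ are exactly the entire functions that are $O(e^{\ell|\operatorname{Im}\rho|})$ and square integrable on $\mathbb R$.

**(PL)** An entire function of order less than $1$ that is bounded on a line is constant.

## 3. One edge

Let

$$
T(x,\lambda)=\begin{pmatrix}C&S\\ C^{[1]}&S^{[1]}\end{pmatrix},\qquad T(0,\lambda)=I,
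$$

be the fundamental matrix of (1) on $[0,a]$. It is entire in $\lambda$, and $\det T=1$. Put

$$
\lambda=-z^2,\qquad D=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad \hat T=D^{-1}TD,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

We write "$\lambda\ll0$" for "all sufficiently large negative $\lambda$".

**Lemma 1.** *For $0\le x\le a$:*

(a) *$\hat T=O(e^{x|\operatorname{Re}z|})$ for $|z|\ge1$;*

(b) *$\hat T-e^{zxJ}$ is square integrable on $\{z\in i\mathbb R:|z|\ge1\}$;*

(c) *$\hat T=e^{zxJ}+o(e^{x\operatorname{Re}z})$ as $\operatorname{Re}z\to+\infty$, uniformly in $x$.*

*Proof.* By (1), $\hat T'=(zJ+V)\hat T$, where

$$
V=\sigma Z-\frac{\sigma^2}{z}E,\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$

Iteration gives

$$
\hat T=e^{zxJ}+\sum_{n\ge1}\ \int_{0<t_1<\dots<t_n<x}e^{z(x-t_n)J}V(t_n)\cdots e^{z(t_2-t_1)J}V(t_1)e^{zt_1J}\,dt .
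$$

We have $\|e^{ztJ}\|=e^{|t\operatorname{Re}z|}$. So, for $|z|\ge1$, the terms containing at least one $E$ have total norm at most $|z|^{-1}e^{x|\operatorname{Re}z|}\exp\int_0^a(|\sigma|+\sigma^2)$.

Since $JZ=-ZJ$, the rest of the $n$-th integrand is

$$
\sigma(t_1)\cdots\sigma(t_n)\,Z^ne^{z\theta J},\qquad \theta=t_1-(t_2-t_1)+\dots+(-1)^n(x-t_n).
$$

Here $|\theta|\le x$ and $\partial\theta/\partial t_1=2$. Use $\theta$ in place of $t_1$ as a variable of integration. By Minkowski's inequality in $t_2,\dots,t_n$, the resulting kernel has $L^2$ norm at most $\|\sigma\|_2\|\sigma\|_1^{n-1}/(n-1)!$. Summing over $n$, we obtain

$$
\hat T=e^{zxJ}+\int_{-x}^{x}k_x(\theta)e^{z\theta J}d\theta+O\big(|z|^{-1}e^{x|\operatorname{Re}z|}\big),\qquad \|k_x\|_2\le\|\sigma\|_2e^{\|\sigma\|_1}.
$$

Now (a) and (c) follow from the Cauchy–Schwarz inequality, and (b) from Plancherel's theorem. ∎

By (c), for fixed $x>0$ and real $z\to+\infty$,

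$$
C,\quad zS,\quad C^{[1]}/z,\quad S^{[1]}\quad\text{are all asymptotic to }\ \tfrac12e^{zx}. \tag{3}
$$

Thus the transfer matrix of any fixed interval has positive entries for $\lambda\ll0$. Also by (c), $C(\cdot,\lambda)>0$ on all of $[0,a]$ for $\lambda\ll0$.

**Reversing an edge.** If $y$ solves (1), then $y(a-x)$ solves (1) with the coefficient $\gamma-\sigma(a-x)$, and its quasi-derivative is $-(y^{[1]}+\gamma y)(a-x)$. This leaves $\partial y$ unchanged at both vertices. So we may orient each edge as we like, keeping its constant $\gamma$.

For adjacent vertices $u,v$, let $M_{uv}$ be the matrix taking $(y(u),-\partial y(u))$ to $(y(v),\partial y(v))$ along their edge. If the edge is oriented from $u$ to $v$, then

$$
M_{uv}=(I+\gamma E)\,T(a),\qquad M_{vu}=ZM_{uv}^{-1}Z=M_{uv}^\sharp , \tag{4}
$$

where $\sharp$ exchanges the two diagonal entries. Note that $\sharp$ reverses the order of products. The matrix $\hat M_{uv}=D^{-1}M_{uv}D=(I+\gamma E/z)\hat T(a)$ also satisfies (a)–(c), with $x=a$. In particular, $M_{uv}$ has positive entries for $\lambda\ll0$.

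**Lemma 2.** *Let $\sigma,\tilde\sigma\in L^2(0,a)$ be real. Suppose that for each $\lambda\ll0$ there are nonzero vectors $Y,\tilde Y$ with nonnegative entries such that $T(a,\lambda)Y=\tilde T(a,\lambda)\tilde Y$. Then $\sigma=\tilde\sigma$.*

*Proof.* After reversing the interval (with $\gamma=0$), the hypothesis reads $T(a)^\sharp Y=\tilde T(a)^\sharp\tilde Y$. Let $\mu$ be the ratio of the first entry of this vector to the second.

Fix $0<x<a$ and let $\lambda\ll0$. We have $T(a)^\sharp=T(x)^\sharp B^\sharp$, where $B$ is the transfer matrix of $[x,a]$ and has positive entries. So the common vector is a positive combination of the columns of $T(x)^\sharp$. Hence, at the point $x$,

$$
\frac SC\le\mu\le\frac{S^{[1]}}{C^{[1]}}=\frac SC+\frac1{CC^{[1]}} .
$$

The same inequalities hold with tildes and the same $\mu$. By (3), the entire function $F(\lambda)=(S\tilde C-\tilde SC)(x,\lambda)$ therefore satisfies

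$$
|F|\le\frac{\tilde C}{C^{[1]}}+\frac{C}{\tilde C^{[1]}}\longrightarrow0\qquad(\lambda\to-\infty).
$$

By Lemma 1(a), $F$ has order at most $1/2$ and is bounded as $\lambda\to+\infty$. So $F\equiv0$ by (PL).

Now fix $\lambda$ such that $C,\tilde C>0$ on $[0,a]$. We have shown that $S/C=\tilde S/\tilde C$ on $(0,a)$. Since $(S/C)'=C^{-2}$, it follows that $C=\tilde C$.

Finally, $C$ determines $\sigma$. By (1), $\sigma=C'/C-C^{[1]}/C$ and $(C^{[1]}/C)'=-\lambda-(C'/C)^2$. As $C^{[1]}(0)=0$, this gives

$$
\sigma(x)=\frac{C'(x)}{C(x)}+\int_0^x\big(\lambda+(C'/C)^2\big)\,dt .\qquad ∎
$$

## 4. The tree

Identify a column vector $(p,q)$ with the dual number $p+\varepsilon q$, where $\varepsilon^2=0$. It is invertible if $p\ne0$. Let $\langle X,Y\rangle=X_1Y_2+X_2Y_1$ be the coefficient of $\varepsilon$ in $XY$. Expanding both sides shows that $\langle MX,Y\rangle=\langle X,M^\sharp Y\rangle$ for every $2\times2$ matrix $M$.

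For adjacent vertices $u\sim v$, define recursively

$$
m_{uv}=M_{uv}\,n_{uv},\qquad
n_{uv}=\begin{cases}\varepsilon,&u\text{ is a Dirichlet leaf},\\[2pt] \displaystyle\prod_{t\sim u,\ t\ne v}m_{tu},&\text{otherwise},\end{cases} \tag{5}
$$

where an empty product is $1$. Thus $m_{uv}$ depends only on the edge $uv$ and the part of the tree behind $u$.

**Lemma 3.**

(i) *For $\lambda\ll0$, every $n_{uv}$ is nonzero with nonnegative entries, and every $m_{uv}$ has positive entries.*

(ii) *The function $\Delta=\langle m_{uv},n_{vu}\rangle$ does not depend on the pair $u\sim v$.*

(iii) *$\Delta$ vanishes at every eigenvalue.*

*Proof.* (i) This follows from (5) by induction, since every $M_{uv}$ has positive entries.

(ii) For fixed $v$, the product $m_{uv}n_{vu}$ does not depend on $u$. By (4), $\langle M_{uv}n_{uv},n_{vu}\rangle$ is symmetric in $u$ and $v$. Since the tree is connected, the claim follows.

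(iii) Let $y$ be an eigenfunction. Call two vectors parallel if their determinant is zero. By induction, $n_{uv}$ is parallel to $(y(u),-\partial_{uv}y(u))$, and hence $m_{uv}$ is parallel to $(y(v),\partial_{uv}y(v))$. At a leaf $u$ this is the boundary condition. At an internal vertex it follows from (2), because $p_id_i=q_iy(u)$ for $i=1,2$ implies $p_1p_2(d_1+d_2)=(p_1q_2+q_1p_2)y(u)$.

Choose an edge $uv$ on which $y\not\equiv0$, and put $d=\partial_{uv}y(v)$. Then $m_{uv}$ and $n_{vu}$ are multiples of the nonzero vectors $(y(v),d)$ and $(y(v),-d)$. So $\Delta=0$. ∎

The function $\Delta$ is exactly the *characteristic function* of [1, Section 2]. For one edge it is the appropriate entry of $M_{uv}$. In general, the entries $\langle m_{uv},\varepsilon\rangle$ and $\langle m_{uv},1\rangle$ of $m_{uv}$ are the characteristic functions $\Delta_u^D$ and $\Delta_u^N$ of the branch at $v$ containing $u$, with the Dirichlet and the Neumann condition at $v$. At an internal vertex $v$ we get $\Delta=\sum_u\Delta_u^N\prod_{t\ne u}\Delta_t^D$, which is the defining recursion in [1].

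We can now prove Yurko's theorem for singular potentials.

**Proposition 4.** *Let two problems on a tree differ only in the functions $\sigma_e$, and let $o$ be a leaf. Suppose that their characteristic functions agree, and still agree when the condition is exchanged at any single leaf other than $o$. Then $\sigma_e=\tilde\sigma_e$ for all $e$.*

*Proof.* Root the tree at $o$. For every vertex $v\ne o$, with parent $u$, we show that $m_{uv}=\tilde m_{uv}$ for $\lambda\ll0$ and that $\sigma=\tilde\sigma$ on $uv$. The second assertion follows from the first: cancel the common factor $I+\gamma E$ in (4), and apply Lemmas 3(i) and 2.

If $v$ is a leaf, the entries of $m_{uv}$ are two of the given characteristic functions.

Otherwise let $t_1,\dots,t_j$ be the children of $v$, and assume both assertions for all descendants of $v$. By (5),

$$
m_{vt_1}=M_{vt_1}\big(m_{uv}\,m_{t_2v}\cdots m_{t_jv}\big).
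$$

By the induction hypothesis, everything here except possibly $m_{uv}$ is the same for both problems when $\lambda\ll0$. The matrix $M_{vt_1}$ is invertible, and so are the dual numbers $m_{t_iv}$, by Lemma 3(i). Hence $m_{uv}=\tilde m_{uv}$. ∎

## 5. Proof of Theorem 1

Fix one of the problems $L_k$ and write $r=r_k$. Multiply separately over the known and the unknown edges at $w$:

$$
A=\prod_{uw\subset K}m_{uw}=P_K+\varepsilon Q_K,\qquad X=\prod_{uw\subset U}m_{uw}=P+\varepsilon Q .
$$

Then $\Delta=\langle A,X\rangle$.

For a pair $Y=(p,q)$ of functions of $\lambda$, put $\hat Y=z^rD^{-1}Y=(z^rp,\,z^{r-1}q)$. Let $\mathcal V$ be the space of pairs $Y$ of entire functions, real on $\mathbb R$, such that $\hat Y$ is $O(e^{\ell|\operatorname{Re}z|})$ for $|z|\ge1$ and is square integrable on $\{z\in i\mathbb R:|z|\ge1\}$.

**Step 1: $X-\tilde X\in\mathcal V$.** The map $D^{-1}$ preserves products of dual numbers, and $zD^{-1}\varepsilon=\varepsilon$. So $\hat X$ is obtained from the same recursion (5), with $\hat M$ in place of $M$. Each entry of $\hat X$ is therefore a fixed sum of monomials, each containing one entry of $\hat M$ from every edge of $U$. Lemma 1(a) gives

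$$
\hat X=O(e^{\ell|\operatorname{Re}z|}),\qquad |z|\ge1 . \tag{6}
$$

Now replace $\sigma$ by $\tilde\sigma$ one edge at a time. On the imaginary axis, one factor of each monomial changes by a square integrable function, by Lemma 1(b), and the other factors are bounded. This proves the claim.

**Step 2: there is a linear bijection $Y\leftrightarrow h$ between $\mathcal V$ and the orthogonal complement of the moment vectors, such that**

$$
(h,s_\lambda)=\lambda^{\lfloor r/2\rfloor}\langle A(\lambda),Y(\lambda)\rangle . \tag{7}
$$

Let $r$ be odd. By (PW) and parity, every $Y=(p,q)\in\mathcal V$ has a unique representation

$$
\rho^rp=\int_0^\ell h_1(t)\sin\rho t\,dt,\qquad \rho^{r-1}q=\int_0^\ell h_2(t)\cos\rho t\,dt \tag{8}
$$

with real $h_1,h_2\in L^2(0,\ell)$. For even $r$, exchange sine and cosine. For $r=0$, also replace $q$ by $q-h_3$, where $h_3=q(0)$.

Conversely, expand the integrals in powers of $\rho$. The functions $p,q$ defined by (8) are entire exactly when $h$ is orthogonal to the moment vectors, and then $Y\in\mathcal V$. Substituting (8) into $(h,s_\lambda)$ gives (7).

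**Step 3: conclusion.** The function $A$ is the same for both problems. By Lemma 3(iii),

$$
\langle A,X-\tilde X\rangle=\Delta-\tilde\Delta=0\quad\text{on }\Lambda_k .
$$

So the vector $h$ corresponding to $X-\tilde X$ is orthogonal to the complete system $\mathcal S(\Lambda_k,r_k)$. Thus $X=\tilde X$ for each $k=0,\dots,b-1$.

Now consider $U$ alone, with condition (2) at $w$. Its characteristic function is $Q$. If $w$ is a leaf of $U$, exchanging the condition at $w$ gives the characteristic function $P$. Hence Proposition 4 applies to $U$ with $o=v_b$, and $\sigma_e=\tilde\sigma_e$ on $U$. ∎

## 6. The completeness criterion

We keep the notation of Section 5, for the problem $L$.

**Theorem 2.** *Let $\ell=l\pi$ with $l\in\mathbb N$. Take a family*

$$
\lambda_{nj}=(n+\alpha_j+o(1))^2\quad(|n|\to\infty),\qquad n\in\mathbb Z,\quad 1\le j\le l,\quad \alpha_j\in\mathbb R .
$$

*Form $\Lambda$ by deleting $r-1$ members, or by adjoining one number if $r=0$. Suppose that the members of $\Lambda$ are distinct nonzero eigenvalues of $L$, that $A\neq0$ at each of them, and that $P$ and $Q$ have no common zero. Then $\mathcal S(\Lambda,r)$ is complete.*

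This contains [1, Theorem 3]. That theorem requires, in addition, square summable remainders, $P_KP\ne0$ on $\Lambda$, and $P(0)Q(0)\ne0$.

*Proof.* Let $h$ be orthogonal to $\mathcal S(\Lambda,r)$, and let $Y=(p,q)\in\mathcal V$ correspond to it. By (7) and Lemma 3(iii), $\langle A,Y\rangle=\langle A,X\rangle=0$ on $\Lambda$. Since $A\ne0$ there, $W=pQ-qP$ vanishes on $\Lambda$. By (6),

$$
W(\rho^2)=O\big(|\rho|^{1-2r}e^{2l\pi|\operatorname{Im}\rho|}\big),\qquad|\rho|\ge1 .
$$

Suppose $W\not\equiv0$. Let $\Lambda^{(N)}$ consist of the members of $\Lambda$ with $-N\le n<N$, together with the adjoined one, if any. The mean of $|\operatorname{Im}\rho|$ on the circle $|\lambda|=N^2$ is $2N/\pi$. So Jensen's formula gives

$$
\sum_{\lambda\in\Lambda^{(N)}}\log\frac{N^2}{|\lambda|}\le4lN+(1-2r)\log N+O(1). \tag{9}
$$

Members lying outside the circle only decrease the left side.

For large $N$, the set $\Lambda^{(N)}$ has $2lN-r+1$ elements. Also $|\lambda_{nj}\lambda_{-n-1,j}|^{1/2}=n(n+1)(1+o(1/n))$ as $n\to+\infty$. By Stirling's formula,

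$$
\sum_{\lambda\in\Lambda^{(N)}}\log|\lambda|=2l\log\big((N-1)!\,N!\big)+o(\log N)=4lN(\log N-1)+o(\log N).
$$

So the left side of (9) equals $4lN+(2-2r)\log N+o(\log N)$, a contradiction.

Thus $pQ=qP$. Since $P$ and $Q$ have no common zero, $Y=gX$ with $g=p/P$ entire. By Hadamard's factorization theorem, $g$ has order at most $1/2$.

Let $\lambda\to\pm i\infty$, and choose $z$ with $\operatorname{Re}z\to+\infty$. By Step 1, $z^rP$ is a sum of monomials, and the sum is nonempty by Lemma 3(i). Lemma 1(c) then gives $z^rP\sim ce^{\ell z}$ with $c>0$. By (8) and the Cauchy–Schwarz inequality, $z^rp=o(e^{\ell\operatorname{Re}z})$. Hence $g\to0$ along the imaginary axis, and $g\equiv0$ by (PL). Therefore $h=0$. ∎
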